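\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ox}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}[lema]{Corollary}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
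\theoremstyle{definition}
\newtheorem{say}[lema]{}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title[Distributions determined by their singular schemes]
{A sharp criterion for holomorphic distributions on projective spaces to be determined by their singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a locally free distribution of arbitrary rank on $\PP^n$ whose singular scheme has the expected dimension. When $\F^*(1)$ is ample, we show that $\F$ is determined by its singular scheme if and only if $H^0(\F)=0$. When $\F$ is a sum of line bundles, we show that it is determined if and only if no summand is trivial. In both cases we compute all Pfaff fields of the same degree that vanish on the singular scheme.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following question:
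\begin{center}
{\it Which distributions on $\PP^n$ can be recovered from their singular schemes?}
\end{center}
A holomorphic distribution $\F\subset T_{\PP^n}$ of rank $k$ is encoded by its Pfaff field $\Omega^k_{\PP^n}\to\det(\F^*)$, whose zero scheme is $\Sing(\F)$. We say that $\F$ is \emph{determined by its singular scheme} if no other distribution with the same rank and determinant has singular scheme $\Sing(\F)$. If $\F$ is locally free, the expected dimension of $\Sing(\F)$ is $k-1$.

Araujo and Corr\^ea proved in \cite[Theorem 1.2]{AC} that a locally free distribution with singular scheme of pure dimension $k-1$ is determined by it in two cases: when $\F^*(k-n)$ is ample, and when $\F$ is a sum of line bundles and $\F^*(k-n+1)$ is ample. The positivity required there grows with the codimension $n-k$. Our main result replaces these sufficient conditions by a necessary and sufficient one. It is valid in a range that does not depend on $n$ or $k$, and that contains all sums of line bundles.

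\begin{teo}\label{main}
Let $\F\subset T_{\PP^n}$ be a locally free distribution of rank $k$ whose singular scheme $Z$ has pure dimension $k-1$. Suppose that
$$
\F\cong\OO_{\PP^n}(1)^{\oplus a}\oplus\F_0,
$$
where $a\geq 0$ and $\F_0^*(1)$ is ample or zero. Then $\F$ is determined by its singular scheme if and only if $H^0(\PP^n,\F_0)=0$. More precisely, set $h=h^0(\PP^n,\F_0)$.
\begin{enumerate}
\item The maps $\Omega^k_{\PP^n}\to\det(\F^*)$ vanishing on $Z$ form a vector space of dimension $\binom{h+n-k}{h}$.
\item If $c>0$, no nonzero map $\Omega^k_{\PP^n}\to\det(\F^*)(-c)$ vanishes on $Z$.
\item A dense open subset of $\PP^h$ parametrizes pairwise distinct locally free distributions of rank $k$, with determinant $\det(\F)$ and singular scheme $Z$.
\end{enumerate}
\end{teo}

The scheme $Z$ may be reducible or nonreduced. By (2), two distributions as in the theorem with the same singular scheme automatically have the same determinant. Theorem~\ref{refined} describes the space in (1) explicitly.

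\begin{cor}\label{main_cor}
Let $\F\subset T_{\PP^n}$ be a locally free distribution of rank $k$ with singular scheme of pure dimension $k-1$.
\begin{enumerate}
\item If $\F^*$ is ample, then $\F$ is determined by its singular scheme.
\item If $\F^*$ is nef, then $\F$ is determined by its singular scheme if and only if $H^0(\PP^n,\F)=0$.
\item If $\F$ is a direct sum of line bundles, then it is determined by its singular scheme if and only if none of them is trivial.
\end{enumerate}
\end{cor}

Some cases of rank one and of codimension one were known. Foliations by curves of degree at least $2$ with isolated singularities are determined by their singular schemes, by work of G\'omez-Mont and Kempf \cite{GK} and of Campillo and Olivares \cite{CO1,CO2}. Giraldo and Pan-Collantes \cite[Section 4]{GP} treated split foliations of rank $2$ on $\PP^3$. They parametrized the distributions with the same singular scheme by linear syzygies, and the family in Theorem~\ref{main}(3) extends their construction. Corr\^ea, Jardim and Muniz \cite{CJM} developed the method of linear syzygies for codimension one distributions on $\PP^n$. In another direction, Corr\^ea, Jardim and Vidal Martins \cite{CJV} proved uniqueness for foliations by curves with split conormal sheaf. For $1<k<n-1$, the best earlier result that we know for locally free distributions is the one in \cite{AC}.

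The following standard example shows that, for every $k$ and $n$, one cannot replace ample by nef in Corollary~\ref{main_cor}(1), even for foliations.

\begin{exe}\label{torus}
Let $\mathfrak t\cong\CC^n$ be the space of diagonal vector fields on $\PP^n$. A general $k$-dimensional subspace of $\mathfrak t$ spans a foliation $\F\cong\OO_{\PP^n}^{\oplus k}$. Its singular scheme is cut out by the squarefree monomials of degree $k+1$. So it is the union of the coordinate $(k-1)$-planes, and does not depend on the subspace. Here $h=k$, and the space in Theorem~\ref{main}(1) is $\bw^k\mathfrak t$. These foliations depend on $k(n-k)$ parameters, so the family in Theorem~\ref{main}(3) need not contain all distributions with singular scheme $Z$.
\end{exe}

The criterion of Theorem~\ref{main} fails if $\F_0^*(1)$ is only assumed to be globally generated (Example~\ref{null}). It also fails without the assumption on $\dim Z$ (Example~\ref{tango}). We do not obtain a criterion for non-split distributions of codimension at least two outside the range of the theorem. Note also that the members of the family in (3) need not be integrable when $\F$ is; see \cite[Section 4]{GP}.

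As in \cite{AC}, the proof starts from an Eagon-Northcott resolution. We take it for a presentation of $T_{\PP^n}/\F$ as a quotient of a sum of copies of $\OO_{\PP^n}(1)$. This leads to cohomology groups of twists of $S_j\F_0$, some of which lie outside the range of the vanishing theorems of Manivel used in \cite{AC}. We reach them by means of a K\"unneth type lemma.

Section~\ref{section:vanishing} contains the vanishing theorems. In Section~\ref{section:pfaff} we describe Pfaff fields in terms of the normal sheaf. In Section~\ref{section:proofs} we prove Theorem~\ref{main} and give the two examples mentioned above.

\

\noindent{\bf Notation.}
We work over $\CC$, and $\PP^n$, $n\geq 2$, is the space of lines in a vector space $V$. We write $\OO$, $T$, $\Omega^c$ and $H^p(\E)$ for $\OO_{\PP^n}$, $T_{\PP^n}$, $\Omega^c_{\PP^n}$ and $H^p(\PP^n,\E)$. The $j$-th symmetric power is denoted by $S_j$. If $W$ is a vector space, then $W(t)=W\ox\OO(t)$.

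\section{Vanishing theorems for vector bundles on projective spaces}\label{section:vanishing}

The main goal of this section is the following result.

\begin{teo}\label{vanishing}
Let $\G$ be an ample vector bundle of rank $r$ on $\PP^n$, and let $j\geq 1$. Then
$$
H^m\big(S_j(\G^*)\ox\OO(t)\big)=0
$$
for all integers $m$ and $t$ such that $t<j$ and $m+\max\{t,0\}\leq n-r$.
\end{teo}

\begin{say}[Bott's formulae]\label{bott}
We use the following cases of Bott's formulae (see \cite[Chapter I, \S1.1]{OSS}).
\begin{itemize}
\item For $1\leq u\leq n$, all cohomology groups of $\OO(-u)$ vanish.
\item On any projective space, $H^p(\Omega^c(s))=0$ for $p>0$ and $s>0$.
\item Let $1\leq q\leq n-1$, $p<n$ and $s\leq q$. Then $H^p(\Omega^q(s))=0$ unless $(p,s)=(q,0)$, and $H^q(\Omega^q)\cong\CC$.
\end{itemize}
We also use the exterior powers of the dual Euler sequence:
\begin{equation}\label{euler}
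0\to\Omega^{c+1}\to\big(\bw^{c+1}V^*\big)(-c-1)\to\Omega^c\to 0.
\end{equation}
\end{say}

For $t\leq 0$, Theorem~\ref{vanishing} is essentially due to Manivel \cite{Man}. We include a proof of the variant that we need.

\begin{prop}\label{manivel}
Let $\G$ be an ample vector bundle of rank $r$ on $\PP^n$, and let $j\geq1$. Then $H^m\big(S_{j-1}(\G^*)\ox\G^*(t)\big)=0$ for $m\leq n-r$ and $t\leq 0$.
\end{prop}

\begin{proof}
Let $\pi:P\to\PP^n$ be the bundle of one-dimensional quotients of $\G$, and set $\Gamma_s=\pi_*\big(\Omega^s_\pi\ox\OO_P(j)\big)$. The higher direct images vanish by \ref{bott}, and $\Gamma_s$ is locally free. We claim that
\begin{equation}\label{hooks}
H^p\big(\Omega^c\ox\Gamma_s(u)\big)=0\quad\text{for } 0\leq c\leq n,\ \ u\geq 0 \ \text{ and }\ p\geq r-s.
\end{equation}
Since $\Gamma_s=0$ for $s\geq r$, we may argue by descending induction on $s$.

The line bundle $\sL=\OO_P(j)\ox\pi^*\OO(u)$ is ample and $\dim P=n+r-1$. So the Akizuki-Nakano theorem gives $H^p(P,\Omega_P^{n+s}\ox\sL)=0$ for $p\geq r-s$. The bundle $\Omega_P^{n+s}$ contains $\pi^*\Omega^n\ox\Omega^s_\pi$, and the quotient is filtered by the bundles $\pi^*\Omega^{n-i}\ox\Omega_\pi^{s+i}$, $1\leq i\leq n$. By induction, $H^{p-1}\big(\Omega^{n-i}\ox\Gamma_{s+i}(u)\big)=0$ for these $i$. This proves \eqref{hooks} for $c=n$. The other cases follow from \eqref{euler} by descending induction on $c$, because $\OO(-c-1)\cong\Omega^n(n-c)$.

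The relative Euler sequence yields an exact sequence
$$
0\to\Gamma_1\to S_{j-1}\G\ox\G\to\Gamma_0\to 0.
$$
Thus $H^p\big(\Omega^n\ox S_{j-1}\G\ox\G(u)\big)=0$ for $p\geq r$ and $u\geq0$. We conclude by Serre duality.
\end{proof}

The next lemma lets us pass to positive twists. It is in the spirit of the results of Kempf \cite{Kempf} and of Huneke and Wiegand \cite{HW} on the cohomology of tensor products. The proof combines formal duality, as in \cite[Chapter III]{Har}, with Deligne's device of viewing the diagonal as a linear subspace of $\PP^{2n+1}$ (see \cite{FL}).

\begin{lema}\label{kunneth}
Let $\A_1$ and $\A_2$ be vector bundles on $\PP^n$, and let $m$ and $t$ be integers with $0\leq m<n$. Suppose that the following conditions hold.
\begin{itemize}
\item[(i)] $H^{m+1}\big(\A_1\ox\A_2(t')\big)=0$ for every $t'<t$.
\item[(ii)] $H^{m_1}\big(\A_1(t_1)\big)\ox H^{m_2}\big(\A_2(t_2)\big)=0$ whenever $m_1+m_2=m$ and $t_1+t_2=t$.
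\end{itemize}
Then $H^m\big(\A_1\ox\A_2(t)\big)=0$.
\end{lema}

\begin{proof}
Let $Y=\PP(V\oplus V)\cong\PP^{2n+1}$. Let $\Delta\cong\PP^n$ be the linear subspace given by the diagonal of $V\oplus V$, and $\J$ its ideal sheaf. The graded modules $M_i=\bigoplus_lH^0\big(\A_i^*(l)\big)$ are finitely generated over the coordinate ring of $\PP^n$. Hence $M_1\ox_\CC M_2$, graded by total degree, defines a coherent sheaf $\W$ on $Y$. It is locally free on the open set $Y^\circ\supset\Delta$ where both projections $Y\dashrightarrow\PP^n$ are defined, and $\W|_\Delta\cong\A_1^*\ox\A_2^*$. Set
$$
\V_s=\W^*(t)\ox\OO_Y/\J^s \qquad\text{and}\qquad \W'=\W(-t)\ox\omega_Y=\W(-t-2n-2).
$$

We have $\V_1\cong\A_1\ox\A_2(t)$. Since $\J/\J^2\cong\OO(-1)^{\oplus(n+1)}$, the kernel of $\V_{s+1}\to\V_s$ is a sum of copies of $\A_1\ox\A_2(t-s)$. By (i), the maps $H^m(Y,\V_{s+1})\to H^m(Y,\V_s)$ are surjective for $s\geq1$. Serre duality on $Y$ gives natural isomorphisms
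$$
H^m(Y,\V_s)^*\cong\Ext_Y^{2n+1-m}(\V_s,\omega_Y)\cong\Ext_Y^{2n+1-m}(\OO_Y/\J^s,\W').
$$
For the second one, note that both groups can be computed on $Y^\circ$, since the first arguments are supported on $\Delta$. The direct limit of the groups on the right is the cohomology with supports $H_\Delta^{2n+1-m}(Y,\W')$, by \cite[Theorem 2.8]{Gro}. So $H^m(Y,\V_1)^*$ injects into this group.

The complement $Y\setminus\Delta$ is covered by $n+1$ affine open sets and $2n-m>n$. Thus $H^{2n-m}(Y\setminus\Delta,\W')=0$, and $H_\Delta^{2n+1-m}(Y,\W')$ injects into $H^{2n+1-m}(Y,\W')$. It remains to show that the latter group vanishes.

This group is the part of degree $-t-2n-2$ of the $(2n+2-m)$-th local cohomology module of $M_1\ox_\CC M_2$ at the irrelevant ideal. The \v Cech complex computing that module is the tensor product over $\CC$ of the corresponding complexes for $M_1$ and $M_2$. Denoting by $\mathfrak m$ the irrelevant ideal of $\PP^n$, we get
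$$
H^{2n+1-m}(Y,\W')\cong\bigoplus H_{\mathfrak m}^{n+1-m_1}(M_1)_{-t_1-n-1}\ox H_{\mathfrak m}^{n+1-m_2}(M_2)_{-t_2-n-1},
$$
where the sum is over $t_1+t_2=t$ and $m_1+m_2=m$ with $m_1,m_2\geq0$. Since $n+1-m_i\geq2$, the $i$-th factor is
$$
H^{n-m_i}\big(\A_i^*(-t_i-n-1)\big)\cong H^{m_i}\big(\A_i(t_i)\big)^*.
$$
So every summand vanishes by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
The bundle $S_j(\G^*)$ is a direct summand of $S_{j-1}(\G^*)\ox\G^*$. So it is enough to prove that
\begin{equation}\label{stronger}
H^m\big(S_{j-1}(\G^*)\ox\G^*(t)\big)=0\quad\text{for } j\geq1,\ \ t<j,\ \ m+\max\{t,0\}\leq n-r.
\end{equation}
We use induction on $t$, for all $j$ and $m$ at once. The case $t\leq0$ is Proposition~\ref{manivel}. Let $t\geq1$, so that $j\geq2$. We check the conditions of Lemma~\ref{kunneth} for $\A_1=S_{j-1}(\G^*)$ and $\A_2=\G^*$.

If $t'<t$, then $m+1+\max\{t',0\}\leq m+t\leq n-r$. So (i) holds by induction. For (ii), we may assume that $0\leq m_1,m_2\leq m$. If $t_2\leq0$, then $H^{m_2}\big(\G^*(t_2)\big)=0$ by Proposition~\ref{manivel}. If $t_2\geq1$, then $t_1\leq t-1<j-1$ and $m_1+\max\{t_1,0\}\leq n-r$. In this case $H^{m_1}\big(\A_1(t_1)\big)=0$, by the induction hypothesis applied with $j-1$ in place of $j$.
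\end{proof}

We will also need to control the global sections of symmetric powers.

\begin{lema}\label{sections}
Let $\B$ be a vector bundle on $\PP^n$ such that $\B^*$ is nef on every line, and set $U=H^0(\B)$. Then $U\ox\OO$ is a subbundle of $\B$, and $H^0(S_j\B)=S_jU$ for every $j\geq0$.
\end{lema}

\begin{proof}
On a line, $\B$ is a sum of line bundles of degree at most $0$. So a section of $\B$ vanishing at a point vanishes on all lines through that point, and is zero. This proves the first statement, and gives $S_jU\subset H^0(S_j\B)$.

Let $j\geq1$, and view $\sigma\in H^0(S_j\B)$ as a symmetric tensor. Contraction with $\sigma$ is a map $(\B^*)^{\ox(j-1)}\to\B$. On a line, the summands of its source have degree at least $0$. So there the map is given by a constant matrix between the trivial summands. It follows that the map has constant rank on $\PP^n$, and that its image $\B'$ is a subbundle which is trivial on every line. Such a bundle is trivial by \cite[Chapter I, Theorem 3.2.1]{OSS}, and hence $\B'\subset U\ox\OO$. A symmetric tensor lies in the symmetric power of the image of its contraction map. Therefore $\sigma\in H^0(S_j\B')\subset S_jU$.
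\end{proof}

\section{Pfaff fields and normal sheaves of distributions}\label{section:pfaff}

\begin{defi}
A \emph{distribution} of rank $k$ on $\PP^n$, $1\leq k\leq n-1$, is a coherent subsheaf $\F\subset T$ of rank $k$ whose \emph{normal sheaf} $\N=T/\F$ is torsion free. It is a \emph{foliation} if it is closed under the Lie bracket. We always denote by $q=n-k$ its codimension. The inclusion $\F\subset T$ induces the \emph{Pfaff field} $\eta_{\F}:\Omega^k\to\det(\F^*)$, and $\Sing(\F)$ is the zero scheme of $\eta_\F$.
\end{defi}

Two distributions with proportional Pfaff fields agree on a dense open set. Being saturated in $T$, they are equal. If $\F$ is locally free, then the ideal of $\Sing(\F)$ is generated by the maximal minors of $\F\to T$. So it is the $q$-th Fitting ideal of $\N$, and depends only on the sheaf $\N$.

\begin{say}[Resolutions of exterior powers]\label{EN}
Let $\varphi:\B\to\E$ be an injective map of locally free sheaves with cokernel $\sC$. Consider the complex
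$$
K(\varphi):\quad 0\to S_q\B\to S_{q-1}\B\ox\E\to\cdots\to\B\ox\bw^{q-1}\E\to\bw^q\E\to\bw^q\sC\to0,
$$
with differentials $b_1\cdots b_i\ox w\mapsto\sum_lb_1\cdots\widehat{b_l}\cdots b_i\ox\varphi(b_l)\wedge w$. It is functorial in $\varphi$, and it is exact if $\B$ is a subbundle of $\E$.

Suppose that $\rk\E-\rk\B=q$, and that the scheme $Z$ defined by the maximal minors of $\varphi$ has pure codimension $q+1$. Then the locally free part of $K(\varphi)$ is the Eagon-Northcott resolution of $\I_Z$, tensored with $\det(\sC)$ (see \cite[A2.6]{Eis}). So $K(\varphi)$ is exact in this case too, and $\bw^q\sC\cong\I_Z\ox\det(\sC)$.

Whenever $K(\varphi)$ is exact, we may tensor it with a vector bundle $\A$ and break it into short exact sequences. The composition of the connecting homomorphisms is a map
$$
\delta_\varphi:H^0\big(\A\ox\bw^q\sC\big)\to H^q(\A\ox S_q\B),
$$
which is functorial in $\varphi$. It is injective provided that
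\begin{equation}\label{injective}
H^i\big(\A\ox S_i\B\ox\bw^{q-i}\E\big)=0\quad\text{for }0\leq i<q.
\end{equation}
\end{say}

\begin{say}[Pfaff fields vanishing on the singular scheme]\label{pfaff}
Let $\F$ be a locally free distribution whose singular scheme $Z$ has pure dimension $k-1$. By \ref{EN}, $\bw^q\N\cong\I_Z\ox\det(\N)$. On the other hand, $\bw^kT\ox\det(\F^*)\cong\Omega^q\ox\det(\N)$. So, for every integer $c$, the space of maps $\Omega^k\to\det(\F^*)(-c)$ vanishing on $Z$ is
$$
H^0\big(\Omega^q(-c)\ox\bw^q\N\big).
$$
For $c=0$ this is $\Hom\big(\bw^qT,\bw^q\N\big)$.
\end{say}

\begin{say}[A second presentation of the normal sheaf]\label{presentation}
Suppose in addition that $\F\cong\OO(1)^{\oplus a}\oplus\F_0$. Consider the Euler sequence
$$
0\to\OO\xrightarrow{\ \varepsilon\ }V(1)\to T\to0.
$$
The inclusion $\OO(1)^{\oplus a}\subset T$ is given by an $a$-dimensional subspace $V_0$ of $H^0(T(-1))=V$. Set $W=V/V_0$. Then $T/\OO(1)^{\oplus a}$ is the cokernel of the injective map $\OO\to W(1)$ induced by $\varepsilon$. Let $\B\subset W(1)$ be the preimage of $\F/\OO(1)^{\oplus a}\cong\F_0$. We obtain exact sequences
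\begin{equation}\label{B}
0\to\OO\xrightarrow{\ g_0\ }\B\to\F_0\to0\qquad\text{and}\qquad 0\to\B\xrightarrow{\ \psi\ }W(1)\to\N\to0.
\end{equation}
In particular $\B$ is locally free. The maximal minors of $\psi$ generate the $q$-th Fitting ideal of $\N$, which is $\I_Z$. Hence $K(\psi)$ is exact.

Set $U=H^0(\B)$. By \eqref{B}, $\dim U=h^0(\F_0)+1$. For $g\in U$, the section $\psi(g)\in H^0(W(1))=\Hom(V,W)$ is a linear map. It induces $A_g:V(1)\to W(1)$ satisfying $A_g\circ\varepsilon=\psi\circ g$. So the pair $(g,A_g)$ is a morphism from $\varepsilon$ to $\psi$. We denote by
$$
\bar g:T\to\N
$$
the induced map of cokernels. It depends linearly on $g$, and $\bar g_0$ is the natural projection.
\end{say}

\section{Distributions with a given singular scheme}\label{section:proofs}

We will deduce Theorem~\ref{main} from the following more precise statement.

\begin{teo}\label{refined}
Let $\F$ be as in Theorem~\ref{main}, and keep the notation of \ref{presentation}. Then there is a linear isomorphism
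$$
S_qU\longrightarrow\Hom\big(\bw^qT,\bw^q\N\big)
$$
that sends $g^q$ to $\wedge^q\bar g$ for every $g\in U$. Moreover, $H^0\big(\Omega^q(-1)\ox\bw^q\N\big)=0$.
\end{teo}

We first compute the cohomology groups that arise from $K(\psi)$.

\begin{prop}\label{groups}
Under the assumptions of Theorem~\ref{refined}, the following hold.
\begin{enumerate}
\item $H^i\big(\Omega^q(q-i)\ox S_i\B\big)=0$ for $0\leq i<q$.
\item The natural map $H^q(\Omega^q)\ox S_qU\to H^q(\Omega^q\ox S_q\B)$ is an isomorphism.
\item $H^i\big(\Omega^q(q-i-1)\ox S_i\B\big)=0$ for $0\leq i\leq q$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\G=\F_0^*(1)$ and $r=\rk\G$, so that $q\leq n-r$. Since $\G$ is ample or zero, $\F_0^*$ is nef on every line. By \eqref{B}, so is $\B^*$. Fix $i$ with $0\leq i\leq q$. Lemma~\ref{sections} gives an exact sequence of vector bundles
\begin{equation}\label{R}
0\to S_iU\ox\OO\to S_i\B\to\R_i\to0
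\end{equation}
with $H^0(\R_i)=0$. We claim that
\begin{equation}\label{claim1}
H^m\big(\R_i(-u)\big)=0\quad\text{for }0\leq m\leq q\ \text{ and }\ m\leq u\leq n.
\end{equation}
If $u=0$, then $m=0$ and we are done. If $u\geq1$, then $\OO(-u)$ has no cohomology, so it is enough to show that $H^m\big(S_i\B\ox\OO(-u)\big)=0$. By \eqref{B}, this bundle has a filtration whose graded pieces are $\OO(-u)$ and
$$
S_j\F_0\ox\OO(-u)\cong S_j(\G^*)\ox\OO(j-u),\qquad 1\leq j\leq i.
$$
Here $j-u<j$ and $m+\max\{j-u,0\}\leq\max\{j,m\}\leq q\leq n-r$. So \eqref{claim1} follows from Theorem~\ref{vanishing}.

Next we claim that
\begin{equation}\label{claim2}
H^p\big(\Omega^q(q-c)\ox\R_i\big)=0\quad\text{for }0\leq p\leq q\ \text{ and }\ p\leq c\leq n.
\end{equation}
Splicing the sequences \eqref{euler} we get the exact sequence
$$
0\to\Omega^q(q)\to\bw^qV^*\ox\OO\to\big(\bw^{q-1}V^*\big)(1)\to\cdots\to\OO(q)\to0.
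$$
After tensoring with $\R_i(-c)$, we see that \eqref{claim2} holds if $H^{p-l}\big(\R_i(l-c)\big)=0$ for $0\leq l\leq p$. This is \eqref{claim1} with $m=p-l$ and $u=c-l$.

By \eqref{R} and \eqref{claim2} with $p=i-1$ and $p=i$, the natural map
$$
H^i\big(\Omega^q(q-c)\big)\ox S_iU\to H^i\big(\Omega^q(q-c)\ox S_i\B\big)
$$
is an isomorphism for $i\leq c\leq n$. Since $q+1\leq n$, we may take $c=i$ and $c=i+1$. The three statements now follow from \ref{bott}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined}]
We apply \ref{EN} with $\A=\Omega^q$ to the maps $\varepsilon$ and $\psi$, and get
$$
\delta_\varepsilon:\End\big(\bw^qT\big)\to H^q(\Omega^q),\qquad
\delta_\psi:\Hom\big(\bw^qT,\bw^q\N\big)\to H^q(\Omega^q\ox S_q\B).
$$
Condition \eqref{injective} holds for $\varepsilon$ by \ref{bott}, and for $\psi$ by Proposition~\ref{groups}(1). So both maps are injective. In particular $e=\delta_\varepsilon(\mathrm{id})$ generates $H^q(\Omega^q)\cong\CC$. By Proposition~\ref{groups}(2), we may identify the target of $\delta_\psi$ with $e\ox S_qU$.

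Let $g\in U$. The pair $(g,A_g)$ induces a morphism of complexes $K(\varepsilon)\to K(\psi)$. At the left end it is $g^q:\OO\to S_q\B$, and at the right end it is $\wedge^q\bar g$. By functoriality,
$$
\delta_\psi(\wedge^q\bar g)=e\ox g^q.
$$
The powers $g^q$ span $S_qU$. Hence $\delta_\psi$ is bijective, and its inverse gives the required isomorphism.

Now apply \ref{EN} to $\psi$ with $\A=\Omega^q(-1)$. By Proposition~\ref{groups}(3), the map $\delta_\psi$ is injective and its target is zero. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\dim U=h+1$, statements (1) and (2) follow from Theorem~\ref{refined} and \ref{pfaff}. For (2), we reduce to the case $c=1$ by multiplying by a nonzero form of degree $c-1$.

We prove (3). The points $[g]\in\PP(U)\cong\PP^h$ for which $\bar g:T\to\N$ is surjective form an open set, which contains $[g_0]$. For such a point, set $\F_g=\ker(\bar g)$. This is a distribution of rank $k$ with normal sheaf isomorphic to $\N$, and so it has determinant $\det(\F)$. It is locally free because the stalks of $\N$ have projective dimension at most $1$. Its singular scheme is defined by the $q$-th Fitting ideal of $\N$, and thus equals $Z$.

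Suppose that $\F_f=\F_{g}$. Then $\bar f=\alpha\circ\bar g$ for some automorphism $\alpha$ of $\N$. Since $\bw^q\N$ is torsion free of rank one, $\wedge^q\alpha$ is a scalar. By Theorem~\ref{refined}, $f^q$ and $g^q$ are proportional, and hence $[f]=[g]$. This proves (3).

If $h>0$, then (3) shows that $\F$ is not determined by $Z$. If $h=0$, let $\F'$ be a distribution of rank $k$, not necessarily locally free, with $\det(\F')\cong\det(\F)$ and $Z\subset\Sing(\F')$. By (1), $\eta_{\F'}$ is proportional to $\eta_\F$, and so $\F'=\F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_cor}]
If $\F^*$ is nef, then $\F^*(1)$ is ample, and we apply Theorem~\ref{main} with $\F_0=\F$. If $\F^*$ is ample, then moreover $H^0(\F)=0$. Suppose that $\F\cong\bigoplus_i\OO(a_i)$. Since $H^0(T(-2))=0$, we have $a_i\leq1$ for all $i$. We take for $\F_0$ the sum of the summands with $a_i\leq0$. Then $\F_0^*(1)$ is ample or zero, and $h^0(\F_0)$ is the number of trivial summands.
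\end{proof}

We end by showing that the ampleness in Theorem~\ref{main} cannot be weakened to global generation, and that the assumption on $\dim Z$ cannot be dropped.

\begin{exe}\label{null}
Let $\K$ be a null correlation bundle on $\PP^3$, given by
$$
0\to\K\to T(-1)\to\OO(1)\to0.
$$
The map on the right is bijective on global sections. So $H^0(\K)=H^1(\K)=0$ and $H^1(\K(-1))\cong\CC$. The bundle $\K^*(1)$ is a quotient of $\Omega^1(2)$, and thus it is globally generated. The same then holds for $\K^*\ox T$. So a general map $\K\to T$ defines a distribution $\F\cong\K$, singular along a curve $Z$ of degree $c_2(T-\K)=5$. Distributions of this type are studied in \cite{CCJ}.

By \eqref{euler} with $c=0$, we have $H^1(\Omega^1\ox\K)\cong V^*\ox H^1(\K(-1))\cong\CC^4$. Since $\End(T)=\CC$ and $\Ext^1(T,T)=0$, there is an exact sequence
$$
0\to\CC\to\Hom(T,\N)\to H^1(\Omega^1\ox\K)\to0.
$$
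The sheaf $\N$ is torsion free of rank one, so its only automorphisms are the scalars. Therefore the kernels of the surjections $T\to\N$ form a $4$-dimensional family of distributions with singular scheme $Z$, although $H^0(\F)=0$.
\end{exe}

\begin{exe}\label{tango}
Let $n\geq3$, and consider a general map
$$
(\varphi_1,\varphi_2):\OO(-2)^{\oplus(2n-1)}\to\Omega^1\oplus\Omega^1.
$$
Since $\Omega^1(2)$ is globally generated, this map degenerates in codimension at least $2$. So its cokernel is $\I_Z(2n-4)$ for a subscheme $Z$ of codimension at least $2$. Restricting the quotient map to the two summands, we get $\eta_1,\eta_2:\Omega^1\to\I_Z(2n-4)$.

Each $\varphi_i$ is given by $2n-1$ general elements of $H^0(\Omega^1(2))=\bw^2V^*$. The Grassmannian of $2$-dimensional subspaces of $V$ has dimension $2n-2$, so there is no such subspace on which all these forms vanish. This means that $\varphi_i$ is surjective, as in the construction of the Tango bundle \cite{Tango}. It follows that $\eta_1$ and $\eta_2$ are both surjective. They are not proportional, for otherwise $\OO(-2)^{\oplus(2n-1)}$ would contain a copy of $\Omega^1$, whereas $H^0(T(-2))=0$.

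Thus $\eta_1$ and $\eta_2$ define two distinct foliations by curves with singular scheme $Z$, and with $\F^*\cong\OO(2n-4)$ ample. They even satisfy the positivity assumption of \cite[Theorem 1.2(2)]{AC}. For $n=3$ their conormal sheaves are twisted null correlation bundles; foliations of this kind appear in \cite{CJMa}.
\end{exe}

\end{document}
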